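\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{\textbf{Forced Systems on the Solid Torus:\\
Braids, Knots and Chaos from a Given Planar Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all smooth planar vector fields $f$ for which every braid
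is traced by periodic solutions of $\dot z=f(z)+u(t)$ for some periodic
forcing $u$. We also determine all $f$ for which a forcing can create a
Smale horseshoe, and all $f$ for which the horseshoe can be knotted
along an arbitrary braid. In the last case a single forcing gives closed
orbits of every knot and link type. The forcing can always be a
trigonometric polynomial. A Hamiltonian field has all these properties
as soon as its Hamiltonian is neither convex nor concave in any
direction; an example is $\dot z=\bar z^{2}+u(t)$.
\end{abstract}

\section{Introduction}

Since [Birman and Williams, 1983] it has been a basic problem to decide
which knots occur as closed orbits in a given class of flows. For a
time-periodic equation in the plane the state space is a solid torus, and
the periodic solutions form closed braids [Matsuoka, 1983]. In [Song,
Banks and Diaz, 2007] such an equation is assembled from cut-off
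functions for each braid, and a related construction places a horseshoe
along a knot. Stronger existence theorems are known for link types. One
flow can contain all links [Ghrist, 1997], and this happens in an explicit
piecewise linear equation [Ghrist and Holmes, 1996] and in a suspension of
the third power of the horseshoe [Kin, 2000]. Any link can also be
realized in a steady Euler flow [Enciso and Peralta-Salas, 2012].

In this paper the nonlinearity is not ours to design. We are given a
$C^\infty$ vector field $f$ on $\R^2$, and may only add a forcing which
is constant in space:
\begin{equation}\label{main}
\dot z=f(z)+u(t),\qquad u(t+T)=u(t).
\end{equation}
We find necessary and sufficient conditions on $f$ for (\ref{main}) to
produce every braid, to produce chaos, and to produce arbitrarily
knotted chaos. No genericity, analyticity or preservation of area is
assumed. In particular both constructions of Song, Banks and Diaz can be
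replaced by the single quadratic family $\dot z=\bar z^2+u(t)$.

Many sufficient conditions for chaos under forcing are known, each tied
to a particular phase portrait; see, for instance, [Wang and Young, 2003]
and [Labouriau and Sovrano, 2019]. The work closest to our setting is in
control theory. [Agrachev and Kazandjian, 2026] study which
volume-preserving maps, and which rearrangements of finite sets, can be
reached by controlling a divergence-free field on a torus. [Cheng et al,
2023] and [Cai and Duan, 2025] obtain interpolation of finite sets from one
nonlinear field when affine changes of variable or affine controls are
also available. Compositions of H\'enon-like maps approximate all
symplectic maps [Turaev, 2003]. Here linear controls are not given, and
the flow cannot be run backwards. We know of no earlier necessary and
sufficient condition for any of the three properties above.

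The results are stated in \S2, where the conditions are shown to be
necessary. In \S3 we use the forcing to make a saddle and two folds. In \S4
these are combined into left- and right-handed H\'enon maps, which
generate all braids. Knotted chaos and the examples are in \S5.

\section{Relation between Forced Systems and Braids}

Forcings are continuous. Let $P$ be the time-$T$ map of (\ref{main}),
where it is defined. A finite $P$-invariant set of $n$ points traces a
closed braid in $\R^2\times\R/T\Z$, that is, a conjugacy class in the braid
group $B_n$. We say that $f$ \emph{realizes} a braid if this class occurs
for some $T$ and $u$. Anticlockwise exchanges $\sigma_i$ are positive, and
$\Delta_j$ is the positive half twist of the first $j$ strands, with
$\Delta_0=\Delta_1=1$. Link types refer to the standard embedding of the solid
torus in $\R^3$.

A \emph{horseshoe} is a compact hyperbolic set of saddle type for $P$, on
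part of which some power of $P$ is conjugate to the full $2$-shift. Let
$\beta$ be a braid which closes to a knot. A horseshoe is \emph{knotted along}
$\beta$ if one of its orbits traces $\beta$, and every finite set of its
periodic orbits traces a satellite of $\beta$, obtained by replacing each
strand with a braid in a thin tube.

Let $\W$ be the convex hull of the matrices $Df(z)$, $z\in\R^2$, and put
$\omega(A,v)=\det(v,Av)$.

\begin{definition}\rm
The field $f$ \emph{turns left} if for every $v\ne0$ there is an $A\in\W$
with $\omega(A,v)>0$. It \emph{turns right} if the same holds with
$\omega(A,v)<0$. It is \emph{flexible} if it turns both ways, some matrix
of $\W$ has a positive eigenvalue, and some matrix of $\W$ has a negative
eigenvalue.
\end{definition}

\begin{definition}\rm
The field $f$ is
\begin{itemize}
\item \emph{cooperative} if it turns neither way;
\item \emph{contractive} if, in some norm, $\|e^{tDf(z)}\|\le1$ for all
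$z$ and all $t\ge0$, or for all $z$ and all $t\le0$;
\item \emph{holomorphic} if it is so for some linear identification of
$\R^2$ with $\C$;
\item \emph{Riccati} if $\R^2$ can be identified linearly with
$\A/\mathbb K1$ in such a way that
\begin{equation}\label{ric}
f(z)=e^{-z}L(e^{z}) \mod \mathbb K1 .
\end{equation}
Here $\A$ is a commutative associative algebra with unit, of dimension $3$
over $\mathbb K=\R$ or of dimension $2$ over $\mathbb K=\C$, and
$L:\A\to\A$ is $\mathbb K$-linear.
\end{itemize}
\end{definition}

For $\mathbb K=\C$ the Riccati fields are exactly the entire functions with
$f'''=\kappa f'$ for a constant $\kappa$. Indeed, write
$\A=\C[\xi]/(\xi^2-\kappa/4)$. Multiplication by $\xi$ satisfies
$(\operatorname{ad}\xi)^3=\kappa\operatorname{ad}\xi$, so the
three-dimensional space of fields (\ref{ric}) is the solution space of this
equation. The case $\kappa=0$ is the classical Riccati equation.

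\begin{theorem}\label{braids}
A smooth planar field realizes every braid if and only if it is flexible
and not Riccati.
\end{theorem}

\begin{theorem}\label{chaos}
System {\rm(\ref{main})} has a horseshoe for some periodic forcing if and
only if $f$ is not cooperative, contractive, holomorphic or Riccati. In that
case, for every $\beta\in B_n$ there is an integer $l$ such that
$\beta\Delta_n^{2l}$ is realized by saddle orbits.
\end{theorem}

\begin{theorem}\label{knotted}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $f$ is flexible, and is neither holomorphic nor Riccati.
\item[\rm(b)] For every braid $\beta$ which closes to a knot, some forcing
gives a horseshoe knotted along $\beta$.
\end{itemize}
When they hold, every braid is realized by saddle orbits, and there is one
forcing for which {\rm(\ref{main})} has closed orbits of every knot and link
type.
\end{theorem}

In all three theorems the forcing can be taken to be a trigonometric
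polynomial. A horseshoe contains saddle orbits with infinitely many
different periods, so necessity in all three follows from the next result.
Part (iii) is a form of the familiar rigidity of planar cooperative systems
[Hale and Somolinos, 1983].

\begin{proposition}\label{nec}
{\rm(i)} Suppose that $f$ is not flexible. Then either one of
$\sigma_1^{\pm3}\in B_2$ is not realized, or no forcing gives a saddle orbit
and no pure $3$-braid with three different linking numbers is realized.

{\rm(ii)} If $f$ is Riccati, the periodic points of $P$ have at most five
different least periods. Thus no braid with six different cycle lengths is
realized.

{\rm(iii)} If $f$ is cooperative, every periodic point of $P$ is fixed.

{\rm(iv)} If $f$ is contractive or holomorphic, $P$ has no saddle orbit.
\end{proposition}

\pf The difference $d$ of two solutions, and also any solution of the
variational equation, satisfies $\dot d=B(t)d$ with $B(t)$ in the closure of
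$\W$. Write $d=|d|v_\theta$, where $v_\theta=(\cos\theta,\sin\theta)$, and
put $\varrho(A,v)=\langle v,Av\rangle$. Then
\[
\dot\theta=\omega(B,v_\theta),\qquad
\tfrac{d}{dt}\log|d|=\varrho(B,v_\theta).
\]

(i) If $f$ does not turn right, there is a line which $d$ can never cross
clockwise. Then $\theta$ never decreases by $\pi$, and $\sigma_1^{-3}$ is not
realized. The other direction is symmetric. So let $f$ turn both ways.
Reversing time if necessary, assume that no matrix of $\W$ has a positive
eigenvalue.

Fix $\theta$ and omit $v_\theta$ from the notation. If $A,A'\in\W$ and
$\omega(A)>0>\omega(A')$, a convex combination of $A$ and $A'$ has
$v_\theta$ as an eigenvector. Its eigenvalue is at most $0$, so
$\varrho(A)/\omega(A)\le\varrho(A')/\omega(A')$. Hence
\[
\varphi(\theta)=\sup\{\varrho(A)/\omega(A):A\in\W,\ \omega(A)>0\}
\]
is bounded, lower semicontinuous and $\pi$-periodic, and
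$\varrho\le\varphi\,\omega$ on $\W$. With
$\Phi(\theta)=\int_0^\theta\varphi$, it follows that
$|d|e^{-\Phi(\theta)}$ never increases.

Two solutions tracing $\sigma_1^k$ therefore give $k\Phi(\pi)\ge0$. If
$\Phi(\pi)\ne0$, this excludes one of $\sigma_1^{\pm3}$. If $\Phi(\pi)=0$,
then $G(d)=|d|e^{-\Phi(\theta)}$ is an even, homogeneous function of $d$,
comparable to $|d|$, which never increases. This excludes saddles. Moreover,
for three $T$-periodic solutions the numbers $G(z_i-z_j)$ are constant.
Label them so that $G(z_2-z_1)\ge G(z_3-z_1)$. Then
$(z_2-z_1)-s(z_3-z_1)$ never vanishes for $0\le s\le1$, so $z_2$ has the same
linking number with $z_1$ as with $z_3$.

(ii) Let $E(z)=[e^z]$ in the projective space of $\A$. By (\ref{ric}), $E$
takes solutions of (\ref{main}) to projectivized solutions of the linear
system $\dot\zeta=L\zeta+u(t)\zeta$, where $u$ is lifted linearly to $\A$.
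Thus $E\circ P=M\circ E$, with $M$ the monodromy matrix.

Suppose that $z$ is periodic and that $M^j$ fixes $E(z)$. Then
$P^jz=z+\tau$ with $e^\tau$ a scalar. So $f$ is $\tau$-periodic and
$P^{jk}z=z+k\tau$ for all $k\ge1$, which forces $\tau=0$. Hence $z$ and $E(z)$
have the same least period. If $M^k\zeta=\lambda\zeta$, then $\zeta$ is a sum
of complex eigenvectors, and the period of $[\zeta]$ depends only on the set
of eigenvalues involved. A single eigenvalue gives period $1$, and there are
at most four larger sets.

(iii) There are nonzero $v_1,v_2$ with $\omega(\cdot,v_1)\ge0\ge
\omega(\cdot,v_2)$ on $\W$. Let $z$ have least period $kT$, $k\ge2$. Then
$d(t)=z(t+T)-z(t)$ is periodic and nonzero, and $\sum_{j<k}d(t+jT)=0$.

If $v_1,v_2$ are independent, choose their signs to give a positive basis.
In this basis $B$ has nonnegative off-diagonal entries, so the closed first
and third quadrants are forward invariant. The periodic curve $d$ either
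stays in one of these, or stays in one of the other two open quadrants.
Either way the sum is not zero. If $v_1,v_2$ are parallel, $B$ is
triangular. Then one coordinate of $d$ has constant sign and so vanishes,
after which the same is true of the other, a contradiction.

(iv) In the contractive case $DP$ or its inverse has norm at most $1$
everywhere. In the holomorphic case $DP$ is conformal. \eop

\section{Saddles and Folds}

For $p\in\R^2$ let $X_p(w)=f(p+w)-f(p)$, and let $\X$ be the convex hull of
these fields. They all vanish at $0$, and their linear parts fill $\W$. A
\emph{word} is a finite composition of forward flows of fields in $\X$,
considered near $0$ together with the isotopy which produces it. The linear
part of a word $g$ is $A_g$. A \emph{programme} is a finite composition of
words and translations, each translation being performed as a straight
motion.

\begin{lemma}\label{real}
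Let $\Lambda$ be a compact hyperbolic invariant set of a programme
(attracting orbits are allowed). For some trigonometric polynomial $u$, the
map $P$ has a hyperbolic set of the same type, conjugate to $\Lambda$, on
which corresponding finite invariant sets trace the same closed braids.
\end{lemma}

\pf Replace each field of $\X$ by rapid switching among the fields $X_p$ of
which it is a combination. Replace translation by $\tau$ with the time-one
flow of $\tau+sX_0$, where $s>0$ is small. After a change of time we have an
equation $\dot w=X_{\gamma(t)}(w)+c(t)$ with periodic step functions
$\gamma,c$. Approximate these, boundedly and in $L^1$, by smooth periodic
functions. Then $z=w+\gamma(t)$ solves (\ref{main}) with
$u=\dot\gamma-f(\gamma)+c$. Finally approximate $u$ uniformly by a
trigonometric polynomial.

In the variable $w$, each step changes the isotopy near $\Lambda$ by an
arbitrarily small amount in $C^1$, uniformly in time (for rapid switching see
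[Agrachev and Sachkov, 2004]). Hyperbolic sets persist and vary continuously
[Katok and Hasselblatt, 1995]. Linear interpolation between the two isotopies
therefore carries the periodic orbits along without collisions. The
substitution $z=w+\gamma(t)$ is isotopic to the identity, through
$w+s\gamma(t)$, and so preserves closed braids. \eop

Let $e_1,e_2$ be the standard basis. The \emph{angle} $\theta(g)\in\R$ of a
word is the total angle through which its linearized isotopy turns $e_1$. The
angle for any other vector differs from this by less than $\pi$.

\begin{lemma}\label{angle}
Two isotopies of germs fixing $0$, which start at the identity and have the
same end point and the same angle, move every finite subset of a sufficiently
small ball along the same braid.
\end{lemma}

\pf The rescaling $g(sw)/s$, $s\to0$, retracts a loop of germs onto a loop in
$GL^+(2,\R)$, which is contractible when its angle is zero. By compactness
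the homotopy consists of embeddings of one ball. \eop

\begin{lemma}\label{steer}
If $f$ turns left (right), there is a constant $C$ such that any vector can
be turned left (right) through any angle in $[0,2\pi]$ by a word $r$ with
$\|A_r^{\pm1}\|\le C$.
\end{lemma}

\pf Let $f$ turn left. By compactness there are $c>0$ and finitely many
$A_i\in\W$ such that on each arc of length $c$ of the unit circle some
$\omega(A_i,\cdot)$ is at least $c$. Using these in succession takes time at
most $2\pi/c$. \eop

We call these \emph{steering words}. A word is a \emph{saddle} if its linear
part has eigenvalues $\mu>1>\nu>0$.

\begin{lemma}\label{saddle}
Let $f$ be non-holomorphic.

{\rm(a)} If $f$ is neither cooperative nor contractive, there is a saddle.

{\rm(b)} If $f$ is flexible, there is a saddle which turns its eigenvectors
through angle zero.
\end{lemma}

\pf In both cases steering words exist. Write the singular values of $A_s$ as
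$e^{\delta(s)\pm\alpha(s)}$, with $\alpha(s)\ge0$. For words $s,s'$ put
$s*s'=srs'$, where the steering word $r$ takes the image of the most expanded
direction of $s'$ to the most expanded direction of $s$. Then $\alpha$,
$\delta$ and $\theta$ are additive under $*$, up to errors bounded in terms
of $f$.

The function $\alpha$ is unbounded. Otherwise the matrices
$e^{-\delta(s)}A_s$ form a bounded semigroup in $SL(2,\R)$. Its closure is a
compact group, which preserves an inner product, and then $f$ is holomorphic.

Suppose that $\alpha(s)-|\delta(s)|$ is large, and let $v$ be the most
expanded vector of $s$. Follow $s$ by a steering word which returns $A_sv$ to
the ray of $v$. The result has a positive eigenvalue of order
$e^{\delta+\alpha}$ and determinant of order $e^{2\delta}$, so it is a saddle.
If $f$ turns both ways and $\theta(s)$ is bounded, a bounded number of
steering words will return $v$ with total angle zero. It remains to find
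such words $s$.

(a) If $\operatorname{div}f\le0$ everywhere, then $\delta\le0$ and
$\|A_s\|=e^{\alpha-|\delta|}$. This is unbounded, since otherwise $f$ is
contractive in the norm $\sup_s|A_sv|$. If $\operatorname{div}f\ge0$
everywhere, argue in the same way with $A_s^{-1}$. If the divergence takes
both signs, choose a word $c$ with $\alpha(c)$ large and a flow $e$ with
$\delta(e)=-\delta(c)$, and take $s=e*c$.

(b) Let $B_+,B_-\in\W$ have a positive and a negative eigenvalue
respectively. If either has eigenvalues of both signs, the corresponding flow
is the required saddle. Otherwise $\tr B_+>0>\tr B_-$. The corresponding flows
fix a direction, so have $|\theta|<\pi$ for all time. Choose $c$ with
$\alpha(c)$ large, a word $r$ with $\theta(r)=-\theta(c)$, and one of these
flows $e$ with $\delta(e)=-\delta(r)-\delta(c)$. For $s=e*r*c$ the number
$\alpha(s)$ is large, while $\delta(s)$ and $\theta(s)$ are bounded. \eop

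Fix a saddle $h$. Reversal of time replaces $f$ by $-f$, $h$ by $h^{-1}$ and
each braid by its inverse. It preserves the hypotheses and conclusions of our
theorems, so we may assume that $\mu\nu\le1$. Choose positively oriented linear
coordinates with $A_h=\operatorname{diag}(\mu,\nu)$. Neither $\mu$ nor $\nu$
equals $\mu^2$, $\mu\nu$ or $\nu^2$. Hence a quadratic change of variables
$\chi$, tangent to the identity, gives \emph{normal coordinates} in which
\[
h(x,y)=(\mu x,\nu y)+O(|x|^3+|y|^3).
\]
A \emph{fold} is a word which in these coordinates has the form
\[
g(x,y)=\bigl(ax^2+by+O(|xy|+y^2+|x|^3),\ cx+O(|y|+x^2)\bigr),\qquad a\ne0.
\]
Thus a fold gives the $x$-axis a quadratic tangency with the $y$-axis.

\begin{lemma}\label{fold}
Suppose that $f$ has a saddle $h$ as above and is neither cooperative nor
Riccati. Then there are folds $g_\pm$ with $a_\pm>0$ and
$\theta(g_\pm)\equiv\pm\pi/2\pmod{2\pi}$. If $f$ turns both ways and
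$\theta(h)=0$, we can have $\theta(g_\pm)=\pm\pi/2$.
\end{lemma}

\pf The second-order \emph{element} of a curve through $0$ is the pair
$(v,k)$, where $v$ is the velocity and $k=\det(\text{velocity},
\text{acceleration})$. Reparametrization identifies $(v,k)$ with
$(sv,s^3k)$. A word acts by
\begin{equation}\label{act}
(v,k)\mapsto\bigl(A_gv,\ k\det A_g+\det(A_gv,D^2g(0)(v,v))\bigr),
\end{equation}
which is increasing and affine in $k$.

\emph{Step 1: a fold exists.} Suppose not, and consider all images under words
of the unoriented element of the normal $x$-axis. There is one in every
direction, by steering. There is only one: two different ones could be steered
to the vertical by the same word, and both would then have to be the element
of the $y$-axis. So in the linear coordinates these images form a graph
$k=K(v)$, with $K(sv)=s^3K(v)$, which every word maps into itself. The function
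$K$ is smooth on $\R^2\setminus0$, because locally its graph is swept out by a
flow with $\omega\ne0$.

Differentiating (\ref{act}) along the flow of $X_p$ gives
\begin{equation}\label{inv}
(\mathcal D_{Df(p)}K)(v)=\det\bigl(v,D^2f(p)(v,v)\bigr),
\end{equation}
where $(\mathcal D_AK)(v)=dK(v)[Av]-(\tr A)K(v)$. The matrices $A$ for which
$\mathcal D_AK$ is a cubic form make up a Lie algebra containing $\W$. A proper
subalgebra of $\mathfrak{sl}_2$ fixes a direction or is conjugate to
$\mathfrak{so}_2$. Since $f$ turns, and is not holomorphic (it has a saddle),
the traceless parts of $\W$ generate $\mathfrak{sl}_2$. Taking brackets, we see
that our Lie algebra contains $\mathfrak{sl}_2$. Thus $K$ and the cubic forms
span a finite-dimensional $\mathfrak{sl}_2$-module. By complete reducibility,
$K$ is a cubic form plus an invariant function. The latter is constant and
homogeneous of degree three, hence zero.

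Write $K=k_0x^3+k_1x^2y+k_2xy^2+k_3y^3$. We use the algebra attached to a binary
cubic form by [Delone and Faddeev, 1964]. This is $\A=\R1\oplus\R^2$, with the
commutative product
\[
e_1e_2=-k_0k_3,\qquad e_1^2=-k_0k_2+k_1e_1-k_0e_2,\qquad
e_2^2=-k_1k_3+k_3e_1-k_2e_2 .
\]
Substitution shows that it is associative and that
$\det(v,v^2\bmod1)=-K(v)$. The map $E(z)=[e^z]$ is a local diffeomorphism from
$\R^2$ to the projective plane of $\A$. It takes a regular curve $z(t)$ into a
line exactly when $1$, $\dot z$ and $\ddot z+\dot z^2$ are dependent, that is,
when $\det(\dot z,\ddot z)=K(\dot z)$.

Equation (\ref{inv}) says that the local flow of $f$ preserves this family of
curves. A local diffeomorphism which takes line segments to line segments is
projective. So (\ref{ric}) holds near every point, with an $L$ which is unique
up to adding a scalar. By connectedness one $L$ serves everywhere, and $f$ is
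Riccati, a contradiction.

\emph{Step 2: signs and angles.} Use oriented elements in normal coordinates.
A fold $g$ sends $(\pm e_1,0)$ to $\pm(ce_2,-2ac)$. The saddle multiplies $k$ by
$\nu/\mu^2<1$ over $\pm e_1$, and by $\mu/\nu^2>1$ over $\pm e_2$. Consider
\[
g'=r_2h^jgh^jr_1,
\]
where $r_1$ is the empty word or a half turn of $e_1$, and $r_2$ preserves the
vertical direction. As $j\to\infty$, the image of $(e_1,0)$ under $gh^jr_1$
tends to $\pm(ce_2,-2ac)$, and $r_1$ lets us choose the sign. The second factor
$h^j$ makes $|k|$ so large that $r_2$ cannot change its sign. Choose $r_1$ so
that $k<0$ for $g_+$ and $k>0$ for $g_-$. Then choose $r_2$, independently of
$j$, to give the required angle. For large $j$ the coefficients of $g'$
satisfy $a'=-k/2c'>0$. \eop

\section{Dynamical Systems for Braids}

Give one-sided sequences of $0$'s and $1$'s the \emph{unimodal order}. Those
beginning with $0$ come first, and deleting the first symbol reverses the order
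if that symbol is $0$ and preserves it if it is $1$.

Let $S$ be a finite set of periodic sequences which is invariant under the
$m$th power of the shift. Let $S_k$ be its image after $k$ shifts, ordered by
the forward halves of its sequences. The shift $S_k\to S_{k+1}$ defines a
permutation $\pi_k$. For a sign $\eta$, let $[\pi]^\eta$ be the braid in which
each pair reversed by $\pi$ crosses once with sign $\eta$, and no other pair
crosses.

The next proof uses the rescaling to the H\'enon map familiar from homoclinic
tangencies [Palis and Takens, 1993], and the contraction argument of [Aubry and
Abramovici, 1990].

\begin{proposition}\label{henon}
Let $h,g_\pm$ be as in Lemma {\rm\ref{fold}}, with $\theta(h)=0$ and
$\theta(g_\pm)=\pm\pi/2$. Given signs $\eta_0,\dots,\eta_{m-1}$, there is a
trigonometric polynomial $u$ for which $P$ has a horseshoe conjugate to the
$m$th power of the shift on $\{0,1\}^\Z$, in which every finite invariant set
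$S$ traces
\begin{equation}\label{prod}
[\pi_0]^{\eta_0}[\pi_1]^{\eta_1}\cdots[\pi_{m-1}]^{\eta_{m-1}} .
\end{equation}
If the angles are correct only modulo $2\pi$, the same holds up to a power of
the full twist.
\end{proposition}

\pf \emph{Step 1: rescaling.} We shall fix $R$ large and then take $N$ large.
Put $\varepsilon=R\mu^{-N}$ and $J=(\mu\nu)^N\le1$. Let $F_\pm$ be the programme
consisting of $g_\pm$, translation by $(-a_\pm\varepsilon^2,0)$, and $h^N$.
Rescale the normal coordinates by $x=\varepsilon X$,
$y=\varepsilon^2Y/\sqrt R$. Omitting the sign, we claim that on $Q=[-2,2]^2$
\begin{equation}\label{hen}
F(X,Y)=\Bigl(Ra(X^2-1)+\sqrt R\,bY+E_1,\ \ \frac{Jc}{\sqrt R}X+E_2\Bigr),
\qquad \|E_i\|_{C^1}=O(\varepsilon).
\end{equation}
The constants in $O(\varepsilon)$ may depend on $R$, but not on $N$.

In normal coordinates the translation differs from an exact translation by
$O(\varepsilon^3)$ in $C^1(Q)$. After it, the variable $W=(x,y)/\varepsilon$ has
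the value
\[
W_0=\Bigl(\varepsilon\bigl(a(X^2-1)+bY/\sqrt R+O(\varepsilon)\bigr),\
cX+O(\varepsilon)\Bigr),
\]
with errors measured in $C^1(Q)$. In this variable $h$ is $A_hW+\psi(W)$, where
$|\psi|+|D\psi|=O(\varepsilon^2)$ on bounded sets. While the iterates $W_j$ stay
bounded, variation of constants gives
\[
W_j-A_h^jW_0=\bigl(O(\varepsilon^2\mu^j),\ O(\varepsilon^2)\bigr).
\]
For $j\le N$ we have $\varepsilon\mu^j\le R$. So $A_h^jW_0$ is bounded and the
error is small, and by induction the estimate holds up to $j=N$. The derivatives
of $W_j$ with respect to $X$ and $Y$ start at size $(O(\varepsilon),O(1))$ and
evolve by $A_h+D\psi$, so the same argument applies to them. The new $X$ is the
first coordinate of $W_N$, and the new $Y$ is $\sqrt R/\varepsilon$ times the
second. Since $\nu^N/\varepsilon=J/R$, this proves (\ref{hen}).

\emph{Step 2: the horseshoe.} Extend the signs periodically and apply
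$F_{\eta_k}$ at time $k$. Give a point the symbol $0$ if $X<0$ and $1$ if $X>0$.
An orbit in $Q$ with prescribed symbols is a solution of
\begin{align*}
X_k&=\pm\Bigl(1+\frac{X_{k+1}-\sqrt R\,bY_k-E_1(X_k,Y_k)}{Ra}\Bigr)^{1/2},\\
Y_{k+1}&=\frac{Jc}{\sqrt R}X_k+E_2(X_k,Y_k),
\end{align*}
where the coefficients are those of $F_{\eta_k}$. The right-hand sides define a
map of $Q^\Z$ into itself with Lipschitz constant
$O(R^{-1/2})+O(\varepsilon)\le1/2$ in the supremum norm. Hence there is exactly
one such orbit, and it depends continuously on the symbols and on parameters.

On these orbits $|X|\ge1/2$. So the upper left entry of $DF$ has size at least
$Ra-1$, the upper right entry is $O(\sqrt R)$, and the lower entries have size at
most $1/4$. Thus $DF$ preserves and expands the cone $|dY|\le|dX|$, and its
inverse does the same to the complementary cone. We have a horseshoe for the
programme $F_{\eta_{m-1}}\circ\cdots\circ F_{\eta_0}$.

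\emph{Step 3: the braid.} All the motion takes place within $O(\varepsilon)$ of
$0$, where $\chi$ is isotopic to the identity. For $s$ going from $1$ to $0$,
deform $h$ and $\chi$ through $h(sw)/s$ and $\chi(sw)/s$, and deform each fold
$g=(g_1,g_2)$ through
\[
\bigl(s^{-2}g_1(sx,s^2y),\ s^{-1}g_2(sx,s^2y)\bigr).
\]
The numbers $a,b,c,\mu,\nu$ and the angles do not change, and Steps 1 and 2 hold
uniformly in $s$. So the braid of $S$ does not change. At $s=0$ the saddle is
linear, the fold is $(ax^2+by,cx)$, and $E_1=E_2=0$.

By Lemma \ref{angle}, we may now perform $F_\pm$ as a rotation through
$\pm\pi/2$, a positive diagonal scaling, a horizontal shear and another positive
diagonal scaling. A change of $2\pi$ in an angle only inserts a full twist, which
is central.

Next let $\nu$ decrease towards $0$. Step 2 still applies, so the braid is again
unchanged. We have $Y_k\to0$, and the $X_k$ tend to orbits of
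$X_{k+1}=Ra(X_k^2-1)$. Since $a>0$, these maps decrease on $X<0$ and increase on
$X>0$. So the limiting points of $S_k$ are distinct and lie on the $x$-axis in the
unimodal order. At time $k$ they are rotated through $\eta_k\pi/2$ onto the
vertical axis, and then slide horizontally into the order of $S_{k+1}$. The last
scaling keeps that order. Each reversed pair crosses once, with sign $\eta_k$.
This gives (\ref{prod}), and Lemma \ref{real} supplies $u$. \eop

\begin{proposition}\label{all}
Under the first hypothesis of Proposition {\rm\ref{henon}}, every braid is
realized by saddle orbits. Under the second, this is true up to full twists.
\end{proposition}

\pf Since $\sigma_{j-1}=\Delta_j\Delta_2\Delta_j^{-1}$, any $\beta\in B_n$ can be
written as
\begin{equation}\label{word}
\beta=\Delta_{j_0}^{\eta_0}\cdots\Delta_{j_{m-1}}^{\eta_{m-1}} .
\end{equation}
Inserting trivial factors, we arrange that (\ref{word}) begins with
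$\prod_{j=1}^{n-1}\Delta_j\Delta_j^{-1}$ and ends with $\Delta_0$. Repeat it
periodically. At time $k$, give a strand the symbol $0$ if its position is at most
$j_k$, and $1$ otherwise. This yields an invariant set $S$ of $n$ periodic
sequences. They are distinct, because any two strands receive different symbols
during the initial product.

When two strands have different symbols, their unimodal order agrees with the order
of their positions. When they have the same symbol, the next step reverses both
orders if the symbol is $0$, and preserves both if it is $1$. Working backwards
from a time at which the symbols differ, we find that the two orders always agree.
Hence $\pi_k$ reverses the first $j_k$ positions, and (\ref{prod}) is
(\ref{word}). \eop

Together with Lemmas \ref{saddle} and \ref{fold}, this proves Theorem \ref{chaos}.
It also proves Theorem \ref{braids} for non-holomorphic fields. Holomorphic fields
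have no saddles and need a different argument.

\begin{proposition}\label{hol}
An entire function $f$ which is not Riccati realizes every braid by attracting
orbits.
\end{proposition}

\pf A real linear functional which is bounded above on an entire curve is constant
on it, together with the complex functional of which it is the real part. So the
convex hull of an entire curve is a complex affine subspace. Apply this to
$(f',f''')$. Since $f$ is not affine, the pairs $(X'(0),X'''(0))$, $X\in\X$, form a
complex affine subspace of $\C^2$ which projects onto the first factor. It is not a
line through the origin, since $f$ is not Riccati. Hence some $X\in\X$ has
$X'(0)=0$ and $X'''(0)\ne0$. Its time-one map $g$ has multiplier $1$ and
Schwarzian derivative $\mathcal Sg(0)=X'''(0)\ne0$.

Let $r$ be the time-one map of a field of $\X$ with derivative $i\pi$ at $0$. Since
$\mathcal S(rg)=\mathcal Sr+\mathcal Sg$ at $0$, one of $r$ and $rg$ has nonzero
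Schwarzian there; call it $s$. As $s'(0)=-1$,
\[
s(s(w))=w+\kappa w^3+O(w^4),\qquad 3\kappa=\mathcal Ss(0)\ne0 .
\]
A field with derivative $-2\pi i$ at $0$ is linearizable, so its time-one map is the
identity near $0$. Composing with it gives a word $q$ with the same germ as
$s\circ s$ and with angle zero.

Put $w=\varepsilon W$ and let $\varepsilon\to0$. Translations give the flows of all
constant fields in $W$, and the fields of $\X$ give the flows of all fields $cW$,
$c\in\C$. The word $q$ becomes $W+\varepsilon^2\kappa W^3+O(\varepsilon^3)$, so
$q^{\lfloor t/\varepsilon^2\rfloor}$ tends to the time-$t$ flow of $\kappa W^3$.
Conjugation by linear flows gives all $cW^3$. The convergence is $C^1$ near any
compact trajectory. It respects braids, because by Lemma \ref{angle} each $q$ may
be performed by linear interpolation from the identity.

The fields $c$, $cW$ and $cW^3$, $c\in\C$, generate the Lie algebra of all
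holomorphic polynomial fields. Let such a field $Y$ act on $n$ distinct points
$W_i$ and on numbers $\lambda_i\in\C$ by $\dot W_i=Y(W_i)$,
$\dot\lambda_i=Y'(W_i)$. By Hermite interpolation these actions span every tangent
space.

The Chow--Rashevskii theorem [Agrachev and Sachkov, 2004] says that a symmetric,
bracket-generating family on a connected manifold joins any two points by finitely
many trajectories. Apply it on the universal cover. We obtain a concatenation of
flows which moves $n$ points along the given braid, back to the same set, with
derivative $e^{\lambda_i}=1/2$ at each point. These attracting orbits persist for
small $\varepsilon$, and Lemma \ref{real} applies. \eop

This completes the proof of Theorem \ref{braids}.

\section{Chaotic Systems}

We now knot the horseshoe. The Lorenz-like template $\mathcal L(0,-1)$ is the Lorenz
template with a half twist, opposite in sign to its crossing, in one ear. We use the
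theorem of [Ghrist, 1997] (see also [Ghrist, Holmes and Sullivan, 1997]) that
\emph{every link type is a finite union of closed orbits of $\mathcal L(0,-1)$}.

\medskip
\noindent\textbf{Proof of Theorem \ref{knotted}.} Proposition \ref{nec} shows that
(b) implies (a). Assume (a). By Lemmas \ref{saddle}(b) and \ref{fold}, Propositions
\ref{henon} and \ref{all} hold with exact angles. In particular every braid is
realized by saddle orbits.

Let $\beta$ close to a knot, and write it as in (\ref{word}). Assign symbols as
before, except that at each occurrence of the last factor $\Delta_0$, the strand in
position $1$ may take either symbol. The resulting sequences form a closed invariant
subset $\Lambda_\beta$ of the horseshoe, containing the orbit which traces $\beta$.
The permutation of $\beta$ is an $n$-cycle, so a strand has exactly one free choice
in every $n$ periods. Hence $P^n$ is the full $2$-shift on the part of
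$\Lambda_\beta$ which starts in position $1$.

Two sequences in different positions are still ordered as their positions are.
Indeed, at a free step either both have the symbol $1$, or the one in position $1$
has the symbol $0$ and the other has $1$. So the backward induction in Proposition
\ref{all} is unaffected. For a finite invariant set $S\subset\Lambda_\beta$, each
$S_k$ therefore consists of $n$ consecutive blocks, and $\pi_k$ permutes the blocks
by reversing the first $j_k$ of them. Thus $[\pi_k]^{\eta_k}$ is
$\Delta_{j_k}^{\eta_k}$ with each strand replaced by a braid. This proves (b).

For the last assertion take $m=3$ and the signs $(-,-,+)$. Consider a finite set of
closed orbits on $\mathcal L(0,-1)$, coded with the symbol $0$ for the twisted ear.
Their points on the branch line are in the unimodal order. Suppose that $j$ of them
enter the twisted ear. The link is then the closure of $\Delta_j^{-1}[\tau]^+$, where
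the shuffle $\tau$ merges the strands leaving the two ears.

Replace every symbol by three copies of itself. This preserves the unimodal order and
gives an invariant set $S$ in our horseshoe. Both $\pi_0$ and $\pi_1$ reverse the first
$j$ points, and $\pi_2$ is this reversal followed by $\tau$. So (\ref{prod}) equals
\[
\Delta_j^{-1}\cdot\Delta_j^{-1}\cdot\Delta_j[\tau]^+=\Delta_j^{-1}[\tau]^+ .
\]
Every link of $\mathcal L(0,-1)$, and hence every link, occurs for this one
forcing. \eop

For Hamiltonian fields the conditions reduce to a single one.

\begin{corollary}\label{ham}
Let $f=(H_y,-H_x)$ with $H$ smooth. Then $f$ realizes every braid if and only if, for
every $v\ne0$, the function $z\mapsto D^2H(z)(v,v)$ takes both positive and negative
values. In that case all the conclusions of Theorem {\rm\ref{knotted}} hold.
\end{corollary}

\pf Since $\omega(Df,v)=-D^2H(v,v)$, the condition says that $f$ turns both ways, so it
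is necessary. Assume it. An affine field does not turn both ways, and a
divergence-free holomorphic field is affine. So $f$ is not holomorphic.

If $f$ is not flexible, no convex combination of Hessians is indefinite. The segment
from a nonzero positive semidefinite Hessian to a nonzero negative semidefinite one
contains a traceless semidefinite matrix, which must be $0$. So all Hessians are
multiples of one matrix, and this is definite by the condition. Then $f$ is
holomorphic, a contradiction.

It remains to exclude (\ref{ric}) with $\mathbb K=\R$. Normalize $\tr L=0$, put
$L_zv=e^{-z}L(e^zv)$, and let $\Tr$ denote the trace of multiplication in $\A$. Then
\[
Df(z)v=L_zv-vL_z1\mod\R1,\qquad \operatorname{div}f=-\Tr(L_z1).
\]
Vanishing of the divergence says that $e^{tL}$ preserves the determinant of
multiplication. This cubic form is the product, with multiplicities, of the characters
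$\phi:\A\to\C$. So $\phi\circ L=\lambda_\phi\phi$ for each character.

If there are two characters $\phi\ne\phi'$, then
$(\phi-\phi')(f)=\lambda_\phi-\lambda_{\phi'}$ is constant. So $f$ varies in at most one
direction $v$, and $\omega(Df,v)\equiv0$. If there is one character, its kernel
$V\cong\R^2$ is nilpotent and $L$-invariant, and $f$ is polynomial. When $V^2=0$ the
field is affine. Otherwise $V^2=\R v$ with $vV=0$, so that $Df(z)v=Lv$ modulo $\R v$ and
$\omega(Df,v)$ is constant. Each case contradicts the condition. \eop

\begin{example}\rm
For $H=x^2y-y^3/3$, each function $D^2H(v,v)$ is linear and nonzero. So
\[
\dot z=\bar z^{2}+u(t)
\]
realizes every braid, has a horseshoe knotted along any prescribed braid that closes to a
knot, and contains all links for one trigonometric polynomial $u$. By scaling, the period
can be prescribed. The degree cannot be lowered, since affine fields are not flexible.
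\end{example}

\begin{example}\rm
A bounded function which is convex or concave along all lines in some direction is
constant along them. So Corollary \ref{ham} applies to every bounded $H$ which is not a
function of one linear coordinate, such as the cellular flow $H=\cos x+\cos y$.
\end{example}

\begin{example}\rm
The pendulum $f=(y,-\sin x)$ turns right but not left, and has a saddle. The proof of
Corollary \ref{ham} shows that a non-holomorphic, divergence-free Riccati field is
cooperative or polynomial, so the pendulum is not Riccati. The substitution
$y\mapsto y+u_1(t)$ turns (\ref{main}) into $\ddot x+\sin x=p(t)$. In the
$(x,\dot x)$-plane this equation therefore realizes every braid up to full twists,
although it never realizes $\sigma_1^3\in B_2$.
\end{example}

\begin{example}\rm
Let $f(z)=\lambda(|z|)z$, where $\lambda(r)$ moves smoothly along the segment from $1+2i$
to $-2-i$, is constant near $0$ and $\infty$, and has $|r\lambda'(r)|\le1/10$. This field
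turns both ways, is not contractive, and is not analytic. So it has horseshoes, by Theorem
\ref{chaos}. But each matrix of $\W$ is within $1/10$ of multiplication by a point of the
segment, and so has no positive eigenvalue. Thus $f$ does not realize every braid, and the
eigenvalue condition in flexibility cannot be dropped.
\end{example}

\begin{example}\rm
The equation $\dot z=z^3+u(t)$ realizes every braid but never has a horseshoe. The
equations $\dot z=z^2+u(t)$ and $\dot z=e^z+u(t)$ are Riccati, and have neither property.
\end{example}

\section{Conclusions}

Arbitrary braids and arbitrarily knotted chaos do not require a specially built vector
field. A spatially constant forcing extracts them from any smooth planar field, apart from
the exceptions listed in \S2, and each exception is a real obstruction. The forcing must
depend on the braid, at least for orbits in a bounded region, since there a fixed forcing
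bounds the linking numbers of $T$-periodic solutions. It need not depend on the link type.

The proofs give no bounds on the amplitude or degree of the forcing and, in general, none
on its period. It would be of interest to estimate these in terms of the length of the
braid, and to find what remains true when $u$ is required to be small.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Agrachev, A. and Kazandjian, B. [2026] Approximate controllability on the group of
volume-preserving diffeomorphisms, arXiv:2601.16939.
\item Agrachev, A. and Sachkov, Yu. [2004] \emph{Control Theory from the Geometric
Viewpoint}, Springer.
\item Aubry, S. and Abramovici, G. [1990] Chaotic trajectories in the standard map: the
concept of anti-integrability, \emph{Physica D} 43.
\item Birman, J. and Williams, R. [1983] Knotted periodic orbits in dynamical systems I,
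\emph{Topology} 22.
\item Cai, Y. and Duan, Y. [2025] Achieving universal approximation and universal
interpolation via nonlinearity of control families, arXiv:2510.03676.
\item Cheng, J., Li, Q., Lin, T. and Shen, Z. [2023] Interpolation, approximation and
controllability of deep neural networks, arXiv:2309.06015.
\item Delone, B. and Faddeev, D. [1964] \emph{The Theory of Irrationalities of the Third
Degree}, AMS.
\item Enciso, A. and Peralta-Salas, D. [2012] Knots and links in steady solutions of the
Euler equation, \emph{Ann. of Math.} 175.
\item Ghrist, R. [1997] Branched two-manifolds supporting all links, \emph{Topology} 36.
\item Ghrist, R. and Holmes, P. [1996] An ODE whose solutions contain all knots and links,
\emph{Int. J. Bifurcation and Chaos} 6.
\item Ghrist, R., Holmes, P. and Sullivan, M. [1997] \emph{Knots and Links in
Three-Dimensional Flows}, Lecture Notes in Math. 1654, Springer.
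\item Hale, J. and Somolinos, A. [1983] Competition for fluctuating nutrient,
\emph{J. Math. Biol.} 18.
\item Katok, A. and Hasselblatt, B. [1995] \emph{Introduction to the Modern Theory of
Dynamical Systems}, Cambridge.
\item Kin, E. [2000] The third power of the Smale horseshoe induces all link types,
\emph{J. Knot Theory Ramifications} 9.
\item Labouriau, I. and Sovrano, E. [2019] Chaos in periodically forced reversible vector
fields, arXiv:1901.09009.
\item Matsuoka, T. [1983] The number and linking of periodic solutions of periodic systems,
\emph{Invent. Math.} 70.
\item Palis, J. and Takens, F. [1993] \emph{Hyperbolicity and Sensitive Chaotic Dynamics at
Homoclinic Bifurcations}, Cambridge.
\item Song, Y., Banks, S. P. and Diaz, D. [2007] Dynamical systems on three manifolds, Part
I: knots, links and chaos, arXiv:0706.2416.
\item Turaev, D. [2003] Polynomial approximations of symplectic dynamics and richness of
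chaos in non-hyperbolic area-preserving maps, \emph{Nonlinearity} 16.
\item Wang, Q. and Young, L.-S. [2003] Strange attractors in periodically-kicked limit
cycles and Hopf bifurcations, \emph{Comm. Math. Phys.} 240.
\end{list}

\end{document}
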